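# A short proof of sharp stability near sums of ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the sharp stability theorem of Chen, Fan and Liao for $\Delta u-u+|u|^{p-1}u=0$ near a finite sum of ground states. It covers every dimension, every subcritical exponent and any number of ground states. One slicing argument gives all five stability rates, a product of operators inverts the linearization, and one pointwise inequality controls every error in the balance of forces. The same tools show that the rates are optimal.

## 1. Introduction

Let $d\ge1$ and $p>1$, with $p<\frac{d+2}{d-2}$ if $d\ge3$. Let $Q\in H^1(\mathbb R^d)$ be the positive radial solution of $-\Delta Q+Q=Q^p$. All functions are real-valued. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H^1$, and $\langle\cdot,\cdot\rangle$ for the pairing of $H^{-1}$ with $H^1$. Put
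$$A=1-\Delta,\qquad g(t)=|t|^{p-1}t,\qquad h(u)=Au-g(u),\qquad \Gamma(u)=\|h(u)\|_{H^{-1}}.$$
For $y=(y_1,\dots,y_m)\in(\mathbb R^d)^m$ put
$$\sigma_y=\sum_{i=1}^mQ(\cdot-y_i),\qquad R(y)=\min_{i\ne j}|y_i-y_j|,\qquad \operatorname{dist}(u)=\inf_y\|u-\sigma_y\|.$$
Let $\kappa=\frac{d-1}2$ and $\phi(r)=r^{-\kappa}e^{-r}$. If $m=1$, we set $R=\infty$ and $\phi(R)=0$. Define $F$ by $F(0)=0$ and
$$
F(\phi(r))=\begin{cases}
\phi(r), & p>2,\ \text{ or } p=2,\ d=4,5,\\
(1+r)^{1/2}e^{-r}, & p=2,\ d=1,\\
r^{-1/4}e^{-r}, & p=2,\ d=2,\\
r^{-1}e^{-r}\log^{1/2}(r+2), & p=2,\ d=3,\\
r^{(\frac14-\frac p2)(d-1)}e^{-pr/2}, & 1<p<2.
\end{cases}
$$
This is the function $F_{d,p}$ of [3]. Only its values near $0$ will occur.

**Theorem 1** ([3, Theorem 1.5]). *For every $m\ge1$ there are $\bar R>10$ and $C$, depending only on $m,d,p$, with the following property. If $R(\tilde y)\ge\bar R$ and $\|u-\sigma_{\tilde y}\|\le1/\bar R$, then $\operatorname{dist}(u)$ is attained. Every minimizer $y$ satisfies $R(y)\ge R(\tilde y)/2$ and*
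$$\|u-\sigma_y\|\le C\,F(\Gamma(u)),\qquad \phi(R(y))\le C\,\Gamma(u).$$

**Theorem 2** (sharpness; see [3, Theorem 1.6]). *Let $m\ge2$. There is $c=c(m,d,p)>0$ such that, whenever $R(y)$ is large enough, some nonnegative $u\in H^1$ satisfies*
$$\|u-\sigma_y\|\le 1/R(y),\qquad \operatorname{dist}(u)\ge c\,F(\Gamma(u))>0.$$

### Previous work

For the critical Sobolev equation, sharp estimates of this kind are due to Ciraolo, Figalli and Maggi [5] for one bubble. For several bubbles they are due to Figalli and Glaudo [7] and to Deng, Sun and Wei [6]. Wei and Wu [11] obtained the one-dimensional rates for a closely related equation.

Theorems 1 and 2 are due to Chen, Fan and Liao [3], whose proof is the only one we know. The same authors later treated the fractional equation [4]. One step of [3] is simplified there, and we adopt that simplification.

### What is new

The contribution of this paper is the proof. As in [3], we write $u=\sigma+\rho$ with $\sigma$ a nearest sum. We then prove
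$$
\text{(a) }\ \Gamma(\sigma)\lesssim F(\phi(R)),\qquad
\text{(b) }\ \|\rho\|\lesssim\Gamma(u)+\Gamma(\sigma),\qquad
\text{(c) }\ \phi(R)\lesssim\Gamma(u)+\|\rho\|^2 .
$$
Since $F(s)^2=o(s)$, these give Theorem 1. Each of the three steps is simpler than before.

**(a)** In [3], the cases $p>2$, $p=2$ and $p<2$ are treated separately. This takes multinomial inequalities and two long computations in polar coordinates (Lemmas 2.2 and 3.1–3.3 there). We slice by parallel hyperplanes, with no case distinction. The five rates are the five behaviours of the one-variable integral (5) below.

**(b)** Both [3, Lemma 3.5] and [4, Lemma 3.1] invert a projected operator by contradiction, using Gram–Schmidt bases, weak limits at each centre and a localization. We observe that, up to a small error, the relevant operator is a product of $m$ translates of one fixed invertible operator.

**(c)** The corresponding estimate [3, Proposition 3.7] assumes orthogonality conditions and has an extra term mixing $R$ and $\|\rho\|$. Its proof uses a geometric selection lemma and an induction over the centres. Following [4, Lemma 2.6], we replace these two devices by a sum over the centres in a half-space. Our new ingredient is the pointwise inequality (11), obtained by expanding around the largest summand of $\sigma$. It handles the many-body errors and all errors involving $\rho$ at once. It needs no orthogonality and leaves no mixed term.

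### Facts used without proof

Besides textbook analysis, we use two classical properties of $Q$, both also taken as known in [3]. We write $Q(r)$ for the radial profile.

**(Q1)** $Q$ is smooth and radially decreasing. As $r\to\infty$, both $Q(r)/\phi(r)$ and $-Q'(r)/\phi(r)$ tend to the same constant $c_Q>0$. See [8]; for $d=1$, $Q$ is explicit.

**(Q2)** The kernel of $A-pQ^{p-1}$ in $H^1$ is spanned by $\partial_1Q,\dots,\partial_dQ$. See [10, 12] and [2, Section 2.1].

## 2. Notation

Implicit constants depend only on $m,d,p$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Given $y$, write
$$Q_i=Q(\cdot-y_i),\qquad \sigma=\sigma_y,\qquad R=R(y),\qquad f=\sigma^p-\sum_iQ_i^p=-h(\sigma).$$
We always take $R$ large. The symbol $o(\cdot)$ refers to $R\to\infty$ and is uniform in the configuration. Set $q=\min\{p,2\}$.

The map $A:H^1\to H^{-1}$ is an isometric isomorphism. Since $H^1\subset L^2\cap L^{p+1}$, Hölder's inequality shows that $h$, and hence $\Gamma$, is Lipschitz on bounded subsets of $H^1$.

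By (Q1),
$$Q(x)\approx(1+|x|)^{-\kappa}e^{-|x|},\qquad |\nabla Q|\lesssim Q. \tag{1}$$
Since $(1+a)(1+b)\ge a+b$ for $a,b\geq0$, the triangle inequality gives
$$Q_iQ_j\lesssim\phi(|y_i-y_j|)\qquad(i\ne j). \tag{2}$$

Let $M(x)$ and $S(x)$ be the largest and the second largest of the numbers $Q_1(x),\dots,Q_m(x)$, with $S=0$ if $m=1$. They come from the centres nearest and second nearest to $x$. We have
$$S\le M\lesssim1,\qquad 0\le\sigma-M\lesssim S,\qquad S^2\le MS\lesssim\phi(R). \tag{3}$$
In particular, $\|S\|_\infty=o(1)$.

The definition of $F$ shows that $F(s)\gtrsim s$ near $0$, and that $sF'(s)/F(s)\to q/2>1/2$ as $s\to0$. Thus, for small $s$ and each fixed $\lambda\geq1$,
$$F\text{ is increasing},\qquad F(\lambda s)\lesssim_\lambda F(s),\qquad s\lesssim F(s),\qquad \lim_{s\to0}F(s)^2/s=0. \tag{4}$$

Finally, for $r\ge2$,
$$F(\phi(r))^2\approx\phi(r)^2\int_0^{r/2}(1+t)^{(3-2p)\kappa}e^{(4-2p)t}\,dt. \tag{5}$$
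Indeed, for $p>2$ the integral is comparable to $1$. For $p=2$ it is comparable to $r$, $r^{1/2}$, $\log(r+2)$ or $1$, according as $d=1$, $2$, $3$ or $d\ge4$. For $p<2$ it is comparable to the integrand at the upper endpoint, that is, to $r^{(3-2p)\kappa}e^{(2-p)r}$.

## 3. The three estimates

### (a) The size of the interaction

**Lemma 3.** $\ \Gamma(\sigma)\le\|f\|_{L^2}\lesssim F(\phi(R))$.

*Proof.* By (3), $0\le f\le\sigma^p-M^p\lesssim M^{p-1}S$. Splitting space according to the nearest and second nearest centres, we get
$$\|f\|_{L^2}^2\lesssim\sum_{i\ne j}J(|y_i-y_j|),\qquad J(r)=\int_{x_1\le r/2}Q(x)^{2p-2}\,Q(x-re_1)^2\,dx.$$
On $\{x_1<0\}$ we have $Q(x-re_1)\le Q(r)$, so this half-space contributes $O(\phi(r)^2)$ to $J(r)$.

On the remaining slab, use the coordinates
$$x=(t,\sqrt{1+t}\,w),\qquad 0\le t\le r/2,\quad w\in\mathbb R^{d-1},\qquad dx=(1+t)^\kappa\,dw\,dt. \tag{6}$$
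If $d=1$, the variable $w$ is absent. We have $|x|\ge t+|w|-1$: this is clear for $|w|\le1$, and follows by squaring otherwise. Hence (1) gives
$$Q(x)\lesssim(1+t)^{-\kappa}e^{-t}e^{-|w|},\qquad Q(x-re_1)\le Q(r-t)\lesssim\phi(r)e^t .$$
Integrating in $w$ leaves a constant times the right side of (5). So $J(r)\lesssim F(\phi(r))^2$, which is at most $F(\phi(R))^2$ for $r\ge R$. ∎

### (b) The linear estimate

Let $P$ be the orthogonal projection of $H^1$ onto $\operatorname{span}\{\partial_1Q,\dots,\partial_dQ\}$. Define operators on $H^1$ by
$$Bv=A^{-1}(pQ^{p-1}v),\qquad K=B-P.$$
With $\tau_av=v(\cdot-a)$, set
$$K_i=\tau_{y_i}K\tau_{-y_i},\qquad P_i=\tau_{y_i}P\tau_{-y_i},\qquad L=I-\sum_iK_i .$$

The next proof rests on the decoupling of distant potential wells, an idea familiar from Birman–Schwinger theory (compare [9]).

**Lemma 4.** *For large $R$, the operator $L$ is invertible on $H^1$ and $\|L^{-1}\|\lesssim1$.*

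*Proof.* The operator $B$ is self-adjoint. It is compact by Rellich's theorem and the decay of $Q$. By (Q2), $P$ is the orthogonal projection onto $\ker(I-B)$. So $I-K=(I-B)+P$ is injective, and hence invertible by the Fredholm alternative.

As $|a|\to\infty$, $\tau_a\to0$ weakly. Since $K$ is a norm limit of finite-rank operators, it follows that $\|K\tau_aK\|\to0$. Thus $\|K_iK_j\|=o(1)$ for $i\ne j$, and expanding the product gives
$$L=(I-K_1)(I-K_2)\cdots(I-K_m)+o(1)$$
in operator norm. The product has an inverse of norm at most $\|(I-K)^{-1}\|^m$. A Neumann series finishes the proof. ∎

Put $V=\sum_ig'(Q_i)$ and $N(\rho)=g(\sigma+\rho)-g(\sigma)-V\rho$. Then $h(\sigma+\rho)=A\rho-V\rho-f-N(\rho)$, which we rewrite as
$$L\rho=\sum_iP_i\rho+A^{-1}\big(h(\sigma+\rho)+f+N(\rho)\big). \tag{7}$$

Comparing both $g'(\sigma+s)$ and $V$ with $g'(M)$, and using (3), we find
$$|g'(\sigma+s)-V|\lesssim S^{q-1}+|s|^{q-1}+|s|^{p-1}\qquad(s\in\mathbb R).$$
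For $\|\rho\|,\|\rho'\|\le1$, the mean value theorem and the inequalities of Hölder and Sobolev therefore give
$$\|N(\rho)-N(\rho')\|_{H^{-1}}\lesssim\big(\|S\|_\infty+\|\rho\|+\|\rho'\|\big)^{q-1}\|\rho-\rho'\|. \tag{8}$$

Suppose now that $R$ is large, $\|\rho\|$ is small, and $P_i\rho=0$ for all $i$. Apply $L^{-1}$ to (7), and absorb $N(\rho)$ using (8) with $\rho'=0$. This yields
$$\|\rho\|\lesssim\Gamma(\sigma+\rho)+\Gamma(\sigma). \tag{9}$$

### (c) The balance of forces

The force between two ground states at distance $r$ is
$$\beta(r)=\int Q(x)^p\,\partial_1Q(x-re_1)\,dx .$$
Its size follows from a classical dominated convergence argument (compare [1]). After division by $\phi(r)$, the integrand is $O(Q^{p-1})$ by (1) and (2). It tends pointwise to $c_QQ^pe^{x_1}$ by (Q1). Hence $\beta(r)/\phi(r)$ has a finite positive limit as $r\to\infty$.

**Lemma 5.** *Let $u=\sigma+\rho$ with $\|\rho\|\le1$. Then, for each $i$,*
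$$\langle h(u),\nabla Q_i\rangle=\sum_{j\ne i}\beta(|y_j-y_i|)\frac{y_j-y_i}{|y_j-y_i|}+O(\|\rho\|^2)+o(\phi(R)). \tag{10}$$
*Consequently, $\phi(R)\lesssim\Gamma(u)+\|\rho\|^2$ for large $R$.*

*Proof.* We have $A\nabla Q_i=g'(Q_i)\nabla Q_i$ and $\int Q_i^p\nabla Q_i=0$. These give the exact identity
$$\langle h(u),\nabla Q_i\rangle=-\sum_{j\ne i}\int Q_j^p\,\nabla Q_i-\int E_i\,\nabla Q_i,\qquad E_i=g(u)-\sum_jQ_j^p-g'(Q_i)(u-Q_i).$$
By radial symmetry, the first term on the right is the sum in (10). For the second term, we claim that
$$Q_i|E_i|\lesssim MS^q+\rho^2+|\rho|^{p+1}. \tag{11}$$

To prove this, put $T=S+|\rho|$, so that $|u-M|\lesssim T$, and write
$$E_i=\big[g(u)-g(M)-g'(M)(u-M)\big]+\Big[M^p-\sum_jQ_j^p\Big]+\big[g'(M)(u-M)-g'(Q_i)(u-Q_i)\big].$$
Multiply each bracket by $Q_i\le M$.

- The first product is $O(M^{p-1}T^2)$ by Taylor's formula if $|u-M|\le M/2$. Otherwise $M\lesssim T$, and it is $O(T^{p+1})$.
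- The second product is $O(MS^p)$.
- The third product vanishes if $Q_i=M$. Otherwise $Q_i\le S$, and it is $O\big(SM^{p-1}T+S^p(M+T)\big)$.

Altogether, $Q_i|E_i|\lesssim M^{p-1}T^2+T^{p+1}+MS^p$. Since $S\le M\lesssim1$, each of $M^{p-1}S^2$, $S^{p+1}$ and $MS^p$ is $O(MS^q)$. This proves (11).

By (3),
$$\int MS^q\lesssim\phi(R)\,\|S\|_\infty^{(q-1)/2}\sum_j\int Q_j^{(q-1)/2}=o(\phi(R)).$$
Since $|\nabla Q_i|\lesssim Q_i$, integrating (11) now gives (10).

For the last assertion we may assume $m\ge2$, and we use the half-space sum of [4]. Relabel so that $|y_2-y_1|=R$. Let $e=(y_2-y_1)/R$ and $\Lambda=\{i:\ y_i\cdot e\le y_1\cdot e\}$. Sum the $e$-component of (10) over $i\in\Lambda$. The terms with $j\in\Lambda$ cancel in pairs. The terms with $j\notin\Lambda$ are positive, and the one with $(i,j)=(1,2)$ equals $\beta(R)$. Hence
$$\phi(R)\lesssim\beta(R)\lesssim\Gamma(u)+\|\rho\|^2+o(\phi(R)),$$
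and the last term is absorbed. ∎

## 4. Proof of Theorem 1

We first record the standard fact that nearby sums have nearby centres.

**Lemma 6.** *There is $D=D(m,d,p)$ with the following property. If $R(y)>2D$ and $\|\sigma_z-\sigma_y\|\le\|Q\|/2$, then, after relabelling, $|z_i-y_i|\le D$ for all $i$.*

*Proof.* The function $W(a)=(Q,\tau_aQ)=\int Q^p\,\tau_aQ$ is positive and tends to $0$ at infinity. Choose $D$ so that $W(a)<\|Q\|^2/(2m)$ for $|a|>D$. For each $i$,
$$\sum_jW(z_j-y_i)=(\sigma_z,Q_i)\ge(\sigma_y,Q_i)-\tfrac12\|Q\|^2\ge\tfrac12\|Q\|^2 .$$
So each of the $m$ disjoint closed balls of radius $D$ about the $y_i$ contains one of the $m$ points $z_j$. ∎

*Proof of Theorem 1.* Take $\bar R$ large. The set $\{z:\|u-\sigma_z\|\le1/\bar R\}$ is nonempty and closed. It is bounded by Lemma 6, applied at $\tilde y$. So $\operatorname{dist}(u)$ is attained, and any minimizer $y$ has
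$$R=R(y)\ge R(\tilde y)-2D\ge R(\tilde y)/2.$$

Let $\rho=u-\sigma_y$, so that $\|\rho\|\le1/\bar R$. By Lemma 3 and the Lipschitz property of $\Gamma$, the number $\Gamma(u)$ is as small as we wish once $\bar R$ is large.

Since $Q\in H^2$, we may differentiate $\|u-\sigma_y\|^2$ in $y$. At the minimizer this gives $P_i\rho=0$ for all $i$. By (9) and Lemma 3,
$$\|\rho\|\lesssim\Gamma(u)+F(\phi(R)). \tag{12}$$
Insert this in Lemma 5 and use (4):
$$\phi(R)\lesssim\Gamma(u)+\Gamma(u)^2+F(\phi(R))^2\lesssim\Gamma(u)+o(\phi(R)).$$
Thus $\phi(R)\lesssim\Gamma(u)$. Now (12) and (4) give $\|\rho\|\lesssim F(\Gamma(u))$. ∎

## 5. Proof of Theorem 2

This section is not needed for Theorem 1. The bound $|\nabla f|\lesssim f$ and the choice of examples come from [3]. We bound $\operatorname{dist}(u)$ from below by comparing residuals, which replaces the expansion in the centres in [3, Lemma 3.11].

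**Step 1: $\Gamma(\sigma)\approx F(\phi(R))$.** The upper bound is Lemma 3. For the lower bound, note that
$$f=\sum_i(\sigma^{p-1}-Q_i^{p-1})Q_i,\qquad \nabla f=p\sum_i(\sigma^{p-1}-Q_i^{p-1})\nabla Q_i .$$
So $|\nabla f|\lesssim f$, and
$$\|f\|_{L^2}^2\le\|f\|_{H^{-1}}\|f\|\lesssim\Gamma(\sigma)\|f\|_{L^2}.$$
It therefore suffices to bound $\|f\|_{L^2}$ from below.

We may assume $y_1=0$ and $y_2=Re_1$. On $\{x_1\le R/2\}$ we have $Q_2\le Q_1$, and hence
$$f\ge\big((Q_1+Q_2)^{p-1}-Q_1^{p-1}\big)Q_1\gtrsim Q_1^{p-1}Q_2 .$$
Use the coordinates (6) with $r=R$, and restrict to $|w|\le1$. There $|x|\le t+1$ and $|x-Re_1|\le R-t+1$. So $Q_1\gtrsim(1+t)^{-\kappa}e^{-t}$ and $Q_2\gtrsim\phi(R)e^t$. By (5), $\|f\|_{L^2}\gtrsim F(\phi(R))$.

**Step 2: a lower bound for the distance.** Suppose $\|u-\sigma\|\le1/R$. By Theorem 1, $\Gamma(u)>0$ and there is a sum $\sigma_z$ nearest to $u$. By Lemma 6, $|R(z)-R|\le2D$. The Lipschitz property of $\Gamma$, Step 1 and (4) then give
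$$\operatorname{dist}(u)\gtrsim|\Gamma(u)-\Gamma(\sigma_z)|,\qquad\Gamma(\sigma_z)\approx F(\phi(R)). \tag{13}$$

**Step 3: the case $F(s)=s$.** Take $u=(1+\varepsilon)\sigma$ with $\varepsilon=R^{-2}$. Then
$$h(u)=-(1+\varepsilon)f-\big((1+\varepsilon)^p-1-\varepsilon\big)\sigma^p.$$
We have $\|\sigma^p\|_{H^{-1}}\approx1$, where the lower bound follows by testing with $Q_1$. Since $F(\phi(R))=o(\varepsilon)$, it follows that $\Gamma(u)\approx\varepsilon$. Now (13) gives $\operatorname{dist}(u)\gtrsim\Gamma(u)$.

**Step 4: the remaining cases.** Here $F(s)/s\to\infty$ as $s\to0$. By (13) and (4), it suffices to find $u\ge0$ with $\|u-\sigma\|\le1/R$ and $\Gamma(u)\lesssim\phi(R)$.

Consider the map $\rho\mapsto L^{-1}A^{-1}(f+N(\rho))$ on the ball $\|\rho\|\le1/R$. By Lemma 4 and (8), its Lipschitz constant is at most $1/2$. By Lemma 3, its value at $0$ has norm $O(F(\phi(R)))=o(1/R)$. So it has a fixed point $\rho$, with $\|\rho\|\lesssim F(\phi(R))$.

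Put $v=\sigma+\rho$. By (7), $A^{-1}h(v)=-\sum_iP_i\rho$, which lies in the span of the functions $\partial_kQ_i$. Their Gram matrix in $H^1$ is $\|\partial_1Q\|^2\,\mathrm{Id}+o(1)$. Hence, by (10) and (4),
$$\Gamma(v)\lesssim\max_i|\langle h(v),\nabla Q_i\rangle|\lesssim\phi(R)+\|\rho\|^2\lesssim\phi(R).$$

Finally, let $v^-=\max\{-v,0\}$, so that $v^-\le|\rho|$. Testing $h(v)$ with $v^-$ gives
$$\|v^-\|^2=\int(v^-)^{p+1}-\langle h(v),v^-\rangle\lesssim\|\rho\|^{p-1}\|v^-\|^2+\Gamma(v)\|v^-\|.$$
So $\|v^-\|\lesssim\phi(R)$. The function $u=v+v^-$ is nonnegative. It satisfies $\Gamma(u)\lesssim\phi(R)$ and $\|u-\sigma\|\lesssim F(\phi(R))=o(1/R)$, as required. ∎
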